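\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Out}{Out}

\begin{document}
\title[Unique factorization for SAW$^{*}$-algebras]{Tensor products of simple SAW$^{*}$-algebras factor uniquely}
\author{Claude}
\date{Autonomous unpublished manuscript}

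\begin{abstract}
We show that every automorphism of a minimal tensor power of the Calkin algebra is, up to an inner automorphism, a permutation of the factors followed by a tensor product of automorphisms. More generally we determine all tensor decompositions of a finite tensor product of simple unital $SAW^{*}$-algebras. We also show that a tensor product of ultrapowers of simple unital infinite-dimensional C*-algebras determines its factors up to stable isomorphism. The main tool is a non-commutative form, for properly infinite $SAW^{*}$-algebras, of Farah's theorem on maps from products into sub-Stonean spaces.
\end{abstract}

\maketitle

\section{Introduction}

N. Ozawa and S. Popa \cite{OP} proved that a von Neumann tensor product of free group factors remembers its factors, up to permutation, amplification and unitary conjugacy. This went well beyond the theorem of L. Ge \cite{Ge} that a single free group factor does not factorize. It has since been extended to many classes of von Neumann algebras (see \cite{Iso}, \cite{IM} and, for nonseparable factors, \cite{Ma}). In this paper we take the corresponding step for the Calkin algebra $\cQ$ and its relatives, with the minimal C*-tensor product.

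Following G.K. Pedersen \cite{Ped}, we call $\cA$ an $SAW^{*}$-algebra if, whenever $x,y\in\cA_{+}$ and $xy=0$, some $e\in\cA_{+}$ satisfies $ex=x$ and $ey=0$. Von Neumann algebras, coronas of $\sigma$-unital C*-algebras and ultrapowers have this property (\cite{Ped}, \cite{FH}). The commutative examples correspond to sub-Stonean spaces. Answering a question of S. Wassermann, S. Ghasemi \cite{Gh} showed that an $SAW^{*}$-algebra is never a tensor product of two infinite-dimensional C*-algebras, and T. Kania \cite{Kan} obtained the same conclusion for C*-algebras which are Grothendieck spaces.

Ghasemi's proof uses a theorem of I. Farah \cite{Fdim}: a continuous map from a product of two compact spaces to a sub-Stonean space is a function of a single coordinate on each piece of a finite partition into clopen rectangles. Ghasemi asked for a non-commutative analogue, as a tool for studying automorphisms of tensor powers of $\cQ$ and of ultrapowers. The need for such a theorem was pointed out again by A. Vignati and D. Yilmaz \cite{VY}. The literal translation fails, as one sees from the map $\cQ\to\cQ\otimes C[0,1]$ which sends $a$ to $t\mapsto e^{ith}ae^{-ith}$, for a non-scalar self-adjoint $h$. We replace the condition that a map is locally constant in a coordinate by a compactness condition, which is equivalent to it in the commutative case. Theorem \ref{split} says that a unital *-homomorphism from a properly infinite $SAW^{*}$-algebra into any $\cB\otimes\cC$ is canonically a direct sum of two representations, one compact in each coordinate.

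From this we deduce that a simple unital infinite-dimensional $SAW^{*}$-algebra $\cA$ satisfies Euclid's lemma. If $\cA\otimes\cD\cong\cB\otimes\cC$ with $\cB,\cC,\cD$ simple and unital, then $\cA$ is a tensor factor of $\cB$ or of $\cC$ up to Morita equivalence (Theorem \ref{euclid}). This is a C*-analogue of the strong primeness of Y. Isono \cite{Iso}. Our main result, Theorem \ref{unique}, says that every tensor decomposition of a finite tensor product of such algebras comes from a partition of the factors, up to amplification and conjugacy. It applies to $\cQ$, to simple coronas of $\sigma$-unital algebras, to ultrapowers of unital purely infinite simple algebras, to all II$_{1}$ factors and to all $\sigma$-finite type III factors. In particular
\[
\Out(\cQ^{\otimes n})\cong\Out(\cQ)^{n}\rtimes S_{n}
\]
in ZFC, and the Open Colouring Axiom implies that this group is $S_{n}$ (Corollary \ref{calkin}). For a class of non-simple algebras, which contains the ultrapowers of all simple unital infinite-dimensional C*-algebras, we recover the factors up to stable isomorphism (Theorem \ref{ultra}).

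The plan of locating a factor on one side of a decomposition and then intertwining it comes from \cite{OP}, and the use of a flip is in the spirit of \cite{IM}. The analytic input is different. The $SAW^{*}$ property gives a uniform bound on the number of elementary tensors needed to approximate a contraction, and everything else is extracted from that bound.

Throughout, $\otimes$ is the minimal tensor product and $\odot$ the algebraic one. The algebras $\cA,\cB,\cC,\cD,\cM$, with or without indices, are unital, and so are their representations. Hilbert spaces need not be separable, and $\Ball(\cdot)$ is the closed unit ball. We write $\sim$ for Morita equivalence, which for unital algebras is stable isomorphism. For general facts about operator algebras and Hilbert modules we refer to \cite{Black}.

\section{Homomorphisms into a tensor product split along the coordinates}

Fix Hilbert spaces $H$ and $K$ and put $\cT=B(H)\otimes B(K)$. The \emph{slices in $\cC$} of $x\in\cB\otimes\cC$ are the elements $(\phi\otimes\id)(x)$ with $\phi\in\Ball(\cB^{*})$. A bounded set $\Omega\subseteq\cB\otimes\cC$ is \emph{$\cC$-compact}, or \emph{compact in the second coordinate}, if the slices in $\cC$ of its elements form a relatively norm compact set. The first coordinate is treated symmetrically.

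To see what this means, let $f:\cA\to\cB\otimes C(Y)$ be a unital *-homomorphism. By the Arzel\`a--Ascoli theorem, $f(\Ball\cA)$ is $C(Y)$-compact exactly when the homomorphisms $f_{y}:\cA\to\cB$ depend norm continuously on $y\in Y$. If $\cA$ and $\cB$ are commutative, distinct unital homomorphisms are at distance $2$, so the condition says that $f_{y}$ is locally constant.

The following facts are checked by approximating with algebraic tensors.
\begin{itemize}
\item[(S1)] For fixed $x$, the map $\phi\mapsto(\phi\otimes\id)(x)$ is weak*-to-norm continuous on bounded sets. Hence finite sets are compact in both coordinates. Also, every slice of $x\in\cT$ lies in the closed absolutely convex hull of its slices by the functionals $\omega_{\xi,\xi'}=\langle\,\cdot\,\xi,\xi'\rangle$, where $\xi,\xi'$ are unit vectors.
\item[(S2)] Compactness in a coordinate is preserved by sums of sets and by multiplication on either side by a fixed element. By the Hahn--Banach theorem it is unaffected by enlarging $\cB$ and $\cC$. By (S1) it passes to the weak operator closure of a set inside $\cT$.
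\end{itemize}
We write $\|x\|_{\vee}$ for the supremum of the norms of the slices of $x$. This is a norm, dominated by $\|x\|$.

Let $R_{r}\subseteq\cT$ be the set of sums of $r$ elementary tensors. For bounded $\Omega\subseteq B(H\otimes K)$ put
\[
\rho(\Omega)=\inf_{r}\ \sup_{x\in\Omega}\ \dist(x,R_{r}).
\]
\begin{itemize}
\item[(R1)] The function $\rho$ is subadditive, $1+\rho$ is submultiplicative on sets of contractions, and $\rho(\{x\})=\dist(x,\cT)$.
\item[(R2)] By Auerbach's lemma, each $x\in R_{r}$ is $\sum_{k\le r}b_{k}\otimes c_{k}$ with $\|b_{k}\|\le1$ and $\|c_{k}\|\le\|x\|$. So a bounded net in $R_{r}$ has a weak operator cluster point in $R_{r}$, and $\rho$ is unchanged by taking weak operator closures.
\item[(R3)] If $\Omega\subseteq\cB\otimes\cC$ has $\rho(\Omega)=0$ in one pair of faithful representations of $\cB$ and $\cC$, then it has $\rho(\Omega)=0$ in every pair of representations. This follows from Arveson's extension theorem.
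\end{itemize}

We regard vectors $\zeta\in H\otimes K$ as Hilbert--Schmidt operators. They then have a rank and Schatten norms $\|\zeta\|_{p}$, and $\|\zeta\|_{\infty}=\sup|\langle\zeta,\xi\otimes\eta\rangle|$ over unit vectors $\xi,\eta$. Separating the $r$ largest singular values from the others gives
\begin{equation}\label{schmidt}
\|\zeta\|_{2}\le\eps+\sqrt{r}\,\|\zeta\|_{\infty}\quad\text{if $\zeta$ is within $\eps$ of a vector of rank at most $r$.}
\end{equation}
A bounded set of vectors is \emph{tight in $K$} if $1\otimes(1-q)$ tends to $0$ uniformly on it as the finite rank projections $q$ increase to $1$.

Call $\cA$ \emph{large} if it contains an infinite orthogonal sequence of full positive elements. Properly infinite algebras are large, and so are simple infinite-dimensional algebras (see \cite[Lemma 2.4]{Gh}). A large algebra has no nonzero finite-dimensional representation.

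\begin{lemma}\label{tight}
\begin{enumerate}
\item Suppose $\rho(\Omega)=0$ and $\Omega$ is compact in the second coordinate. Then for every finite rank projection $e$,
\[
\lim_{q}\ \sup_{x\in\Omega}\|(1\otimes(1-q))\,x\,(1\otimes e)\|=0.
\]
In particular $\Omega\zeta$ is tight in $K$ for every $\zeta\in H\otimes K$.
\item If a large algebra $\cA$ acts on $H_{1}\otimes\dots\otimes H_{m}$ and $\zeta\ne0$, then $(\Ball\cA)\zeta$ cannot be tight in every $H_{j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that $e$ projects onto a unit vector $\eta$. Let $z=(1\otimes(1-q))x(1\otimes e)$. Compactness of the slices gives $\|z\|_{\vee}\to0$, uniformly in $x$. Given $\eps$, there is $r$ such that all these $z$ are within $\eps$ of $R_{r}$. Applying \eqref{schmidt} to $z(\xi\otimes\eta)$ for unit vectors $\xi$ gives $\|z\|\le\eps+\sqrt r\|z\|_{\vee}$.

(2) Otherwise $(\Ball\cA)\zeta$ is relatively compact. The vectors with this property form a closed invariant subspace, on which the strong closure of the unitary group of $\cA$ is a compact group. By the Peter--Weyl theorem $\cA$ has a finite-dimensional representation.
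\end{proof}

\begin{lemma}\label{limit}
Let $\cU$ be an ultrafilter and let $\tilde H\supseteq H$, $\tilde K\supseteq K$ be the Hilbert space ultrapowers. Let $(x_{\lambda})$ be a bounded family with $\rho(\{x_{\lambda}\}_{\lambda})=0$. Then $\tilde H\otimes\tilde K$ reduces the operator which $(x_{\lambda})$ defines on the ultrapower of $H\otimes K$, and the restriction $\tilde x$ belongs to $B(\tilde H)\otimes B(\tilde K)$. If moreover all slices in $B(K)$ of the $x_{\lambda}$ lie in a compact subset of a C*-algebra $\cC\subseteq B(K)$, then $\tilde H\otimes K$ reduces $\tilde x$, and the restriction to it has its slices in $B(K)$ contained in $\cC$.
\end{lemma}
\begin{proof}
The first assertion is clear for families $b_{\lambda}\otimes c_{\lambda}$ with $(b_{\lambda})$ and $(c_{\lambda})$ bounded. By (R2) our family is a uniform limit of finite sums of these. For the second, a slice of $\tilde x$ by a vector functional on $B(\tilde H)$ is the operator on $\tilde K$ defined by a family of slices of the $x_{\lambda}$. This family converges in norm along $\cU$ to some $c\in\cC$, so the slice is the ultrapower of $c$, which is reduced by $K$. Now use (S1).
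\end{proof}

The $SAW^{*}$ property enters through the next two lemmas.

\begin{lemma}\label{sum}
Let $\cA$ be an $SAW^{*}$-algebra, $(g_{n})$ an orthogonal sequence of positive contractions in $\cA$, and $a_{n}$ positive contractions with $g_{n}a_{n}=a_{n}$. For every $\eps>0$ there is a contraction $a\in\cA$ with $\|ag_{n}-a_{n}\|\le\eps$ for all $n$.
\end{lemma}
\begin{proof}
Fix $L\in\mathbb N$. For $1\le k\le L$ the positive elements
\[
x_{k}=\sum_{n}2^{-n}(a_{n}-k/L)_{+},\qquad y_{k}=\sum_{n}2^{-n}g_{n}(k/L-a_{n})_{+}
\]
are orthogonal. Choose $e_{k}\ge0$ with $e_{k}x_{k}=x_{k}$ and $e_{k}y_{k}=0$. Replacing $e_{k}$ by $\min(e_{k},1)$, we make it a contraction. In $\cA^{**}$ we have
\[
e_{k}g_{n}=1_{(k/L,1]}(a_{n})+e_{k}1_{\{k/L\}}(a_{n}).
\]
The average over $k$ of the first terms is within $1/L$ of $a_{n}$. The projections $1_{\{k/L\}}(a_{n})$ are orthogonal, so the sum over $k$ of the second terms has norm at most $\sqrt L$. Hence $a=L^{-1}\sum_{k}e_{k}$ works when $L$ is large.
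\end{proof}

\begin{lemma}\label{hump}
Let $\cA$ be an $SAW^{*}$-algebra and $f:\cA\to\cT$ a *-homomorphism. Let $(g_{n})$ be an orthogonal sequence of positive contractions, and let $h_{n}\ge0$ satisfy $g_{n}h_{n}=h_{n}$. Then $\rho\bigl(f(\Ball\overline{h_{n}\cA h_{n}})\bigr)\to0$.
\end{lemma}
\begin{proof}
It suffices to treat positive contractions. Suppose that for some $0<\delta<1$ and infinitely many $n$, the image of the positive part of $\Ball\overline{h_{n}\cA h_{n}}$ has $\rho>\delta$. Discard the other $n$ and put $\eps=\delta/5$. Choose $g_{n}'\in R_{r_{n}}$ within $\eps$ of $f(g_{n})$, and then a positive contraction $a_{n}\in\overline{h_{n}\cA h_{n}}$ with $\dist(f(a_{n}),R_{nr_{n}})>\delta$. Take $a$ from Lemma \ref{sum}, and $a'\in R_{r}$ within $\eps$ of $f(a)$. Then $a'g_{n}'\in R_{rr_{n}}$ is within $4\eps$ of $f(a_{n})$. For $n\ge r$ this is a contradiction.
\end{proof}

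The factorization in the next proof is modelled on those used by G. Pisier to estimate the length of an operator algebra \cite{Pis}.

\begin{lemma}\label{rank}
Let $\cA$ be a large $SAW^{*}$-algebra and $f:\cA\to\cT$ a unital *-homomorphism such that $N=f(\cA)''$ is properly infinite. Then $\rho(\Ball N)=0$. In particular $N\subseteq\cT$.
\end{lemma}
\begin{proof}
If $h\ge0$ is full, so is $(h-t)_{+}$ for small $t>0$, and $\min(h/t,1)$ is a unit for it. Given $\eps>0$, Lemma \ref{hump}, Kaplansky's density theorem and (R2) therefore give a full $h\ge0$ such that the support projection $q$ of $f(h)$ satisfies $\rho(\Ball qNq)<\eps$.

By fullness there are $x_{1},\dots,x_{m}\in f(\cA)$ with $qx_{i}=x_{i}$ and $\sum x_{i}^{*}x_{i}=1$. Thus $1$ is subequivalent to a sum of $m$ copies of $q$, and so $q$ is properly infinite. Choose $t_{1},\dots,t_{m}\in qNq$ with $t_{i}^{*}t_{j}=\delta_{ij}q$, and put $q_{i}=t_{i}t_{i}^{*}$. Then
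\[
s=\sum_{i}t_{i}x_{i}=\sum_{i}q_{i}\,t_{i}x_{i}
\]
is an isometry with $qs=s$.

For $\sigma\in\{\pm1\}^{m}$ choose $u_{\sigma}\in\cT$ within $\eps$ of $\sum\sigma_{i}q_{i}$, and let $q_{i}'=2^{-m}\sum_{\sigma}\sigma_{i}u_{\sigma}$. By Bessel's inequality the row $(q_{i}-q_{i}')_{i}$ has norm at most $\eps$. Choose also $t_{i}'\in\cT$ within $\eps$ of $t_{i}$. The column $((t_{i}-t_{i}')x_{i})_{i}$ has norm at most $\eps$. The row $(q_{i})_{i}$ and the column $(t_{i}x_{i})_{i}$ are contractions, so $s$ is within $2\eps+\eps^{2}$ of $\sum q_{i}'t_{i}'x_{i}\in\cT$. Since $\Ball N=s^{*}(\Ball qNq)s$, (R1) gives $1+\rho(\Ball N)\le(1+\eps)^{5}$.
\end{proof}

The next lemma says that $N$ cannot escape to infinity in both coordinates at once. As in \cite{Fdim}, the proof compares diagonal and off-diagonal entries of an infinite matrix.

\begin{lemma}\label{mixed}
Let $N\subseteq B(H\otimes K)$ be a properly infinite von Neumann algebra with $\rho(\Ball N)=0$. For every $\eps>0$ there are finite-dimensional subspaces $E\subseteq B(H)$ and $F\subseteq B(K)$ such that $|(\phi\otimes\psi)(x)|\le\eps$ whenever $x\in\Ball N$ and $\phi,\psi$ are normal functionals of norm at most $1$ which vanish on $E$ and $F$, respectively.
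\end{lemma}
\begin{proof}
For bounded $\Omega\subseteq\cT$ let $\chi(\Omega)$ be the infimum of the $\eps$ for which the conclusion holds with $\Omega$ in place of $\Ball N$. The function $\chi$ is subadditive and is at most $\sup_{x\in\Omega}\|x\|$. For elementary tensors $y,y'$ we have $\chi(y\Omega y')\le\|y\|\|y'\|\chi(\Omega)$.

Suppose $\delta=\chi(\Ball N)>0$. Choose $r$ such that $\Ball N$ lies within $\delta/6$ of $R_{r}$. If $s\in N$ is an isometry, approximate it by $s'\in R_{r}$. By (R2), $s'$ is a sum of $r$ elementary tensors of norm at most $2$. Every $x\in\Ball N$ is within $\delta/2$ of $s'^{*}(sxs^{*})s'$, so
\[
\delta\le\delta/2+4r^{2}\chi(s(\Ball N)s^{*}).
\]
Hence there is $\kappa>0$ with $\chi(s(\Ball N)s^{*})>\kappa$ for \emph{all} isometries $s\in N$.

Let $\gamma=\kappa/10$ and fix isometries $s_{1},s_{2},\ldots\in N$ with orthogonal ranges. We choose recursively $k_{1}<k_{2}<\cdots$, elements $x_{n}\in s_{k_{n}}(\Ball N)s_{k_{n}}^{*}$ and normal contractive functionals $\phi_{n},\psi_{n}$ such that
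\[
(\phi_{n}\otimes\psi_{n})(x_{n})=\kappa,\qquad|(\phi_{i}\otimes\psi_{j})(x_{n})|\le2^{-n}\gamma\quad\text{if }\max(i,j)\ne n.
\]
For $\max(i,j)<n$ it suffices to take $k_{n}$ large, since the norm of a normal functional on $s_{k}Ns_{k}^{*}$ tends to $0$. For $\max(i,j)>n$, fix an algebraic tensor within $2^{-n}\gamma$ of $x_{n}$, and require all later $\phi_{i}$ and $\psi_{j}$ to vanish on its left and right coefficients, respectively.

For $X\subseteq\mathbb N$ let $x_{X}=\sum_{n\in X}x_{n}$, a strongly convergent sum in $N\subseteq\cT$. With $t_{ij}=(\phi_{i}\otimes\psi_{j})(x_{\max(i,j)})$ we have
\[
\bigl|(\phi_{i}\otimes\psi_{j})(x_{X})-t_{ij}1_{X}(\max(i,j))\bigr|\le\gamma .
\]
By (S1) there is an infinite $I\subseteq\mathbb N$ such that the slices $(\phi_{i}\otimes\id)(x_{\mathbb N})$, $i\in I$, are within $\gamma$ of each other. Since $t_{jj}=\kappa$, it follows that $|t_{ij}-\kappa|\le3\gamma$ for $i,j\in I$. Let $X$ consist of every second element of $I$. Given $i<i'$ in $X$, choose $j\in I\setminus X$ between them. Then
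\[
|(\phi_{i}\otimes\psi_{j})(x_{X})|\le\gamma,\qquad|(\phi_{i'}\otimes\psi_{j})(x_{X})|\ge\kappa-4\gamma.
\]
So $x_{X}$ has infinitely many slices at mutual distance at least $\kappa/2$, contrary to (S1).
\end{proof}

\begin{theorem}\label{split}
Let $\cA$ be an $SAW^{*}$-algebra, $\cB\subseteq B(H)$, $\cC\subseteq B(K)$, and let $f:\cA\to\cB\otimes\cC$ be a unital *-homomorphism. Assume that $\cA$ is properly infinite or, more generally, that $\cA$ is large and $N=f(\cA)''$ is properly infinite. Then there is a unique projection $p\in\cT$ such that
\begin{enumerate}
\item $pf(\Ball\cA)$ is compact in the second coordinate,
\item $(1-p)f(\Ball\cA)$ is compact in the first coordinate.
\end{enumerate}
It commutes with $N$ and with $N'\cap\cT$. If $\cA$ is properly infinite, the slices of $p$ in $B(H)$ and $B(K)$ belong to $\cB$ and $\cC$, respectively.
\end{theorem}
\begin{proof}
Lemmas \ref{rank} and \ref{mixed} apply to $N$. For $i=1,2$ let $J_{i}$ be the set of $z\in\cT$ such that $z\Ball N$, or equivalently $zf(\Ball\cA)$, is compact in the $i$-th coordinate. By (S2), $J_{i}$ is a left ideal of $\cT$, invariant under right multiplication by $N$ and by $N'\cap\cT$. Fix isometries $s_{n}\in N$ with orthogonal ranges. They tend to $0$ weakly.

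We first show that $J_{1}\cap J_{2}=0$. Let $z\in J_{1}\cap J_{2}$. By compactness in the second coordinate, the restrictions to the slices of $z\Ball N$ of all $\psi\in\Ball B(K)^{*}$ are uniformly approximated by those of finitely many normal contractive functionals. The same holds in the first coordinate. Since $(\phi\otimes\psi)(zs_{n}^{*})\to0$ for normal $\phi$ and $\psi$, we get $\|zs_{n}^{*}\|_{\vee}\to0$. Given $0<\eps<1$, choose $r$ such that every $s_{n}$ is within $\eps$ of $R_{r}$. From $z=zs_{n}^{*}s_{n}$ and (R2) we obtain $\|z\|_{\vee}\le\eps\|z\|+2r\|zs_{n}^{*}\|_{\vee}$. Hence $z=0$.

Next we show that $1\in J_{1}+J_{2}$. Apply Lemma \ref{limit} to $(s_{n})$ and a free ultrafilter $\cU$ on $\mathbb N$, and let $S:H\otimes K\to\tilde H\otimes\tilde K$ be the restriction of the isometry $\tilde s$. Write $\tilde H=H\oplus H^{\perp}$ and $\tilde K=K\oplus K^{\perp}$. If $\xi\in H$ and $\xi'=(\xi_{n}')\in H^{\perp}$ are unit vectors, the functionals $\phi_{n}=\omega_{\xi,\xi_{n}'}$ tend to $0$ pointwise along $\cU$. So for any finite-dimensional $E$, their distance from the normal contractive functionals vanishing on $E$ tends to $0$. The same holds for $K$. By Lemma \ref{mixed}, the component of $S$ in $H^{\perp}\otimes K^{\perp}$ is zero. Its component in $H\otimes K$ is zero because $s_{n}\to0$ weakly. Thus $S=S'+S''$, with
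\[
S'\in B(H,H^{\perp})\otimes B(K),\qquad S''\in B(H)\otimes B(K,K^{\perp}).
\]
Put $p=S'^{*}S'\in\cT$, so that $1-p=S''^{*}S''$.

Let $E,F$ be given by Lemma \ref{mixed} for some $\eps$. For $\xi,\xi'$ as above, $x\in\Ball N$ and a normal contractive $\psi$ vanishing on $F$,
\[
|(\omega_{\xi,\xi'}\otimes\psi)(S'x)|=\lim_{\cU}|(\phi_{n}\otimes\psi)(s_{n}x)|\le\eps.
\]
By duality and (S1), every slice in $B(K)$ of $S'x$ is within $\eps$ of $F$. So $S'\Ball N$ is compact in the second coordinate, and multiplying by $S'^{*}$ gives $p\in J_{2}$. Symmetrically $1-p\in J_{1}$.

If $z\in J_{2}$, then $z(1-p)=z-zp\in J_{1}\cap J_{2}=0$. Taking $z=p$ shows that $p$ is a projection. Taking $z=px$ with $x$ in $N$ or in $N'\cap\cT$ shows that $p$ commutes with these algebras. If $p'$ is another projection satisfying (1) and (2), we get $p'(1-p)=0$ and symmetrically $(1-p')p=0$, so $p'=p$.

Finally, if $\cA$ is properly infinite we can take $s_{n}\in f(\cA)$. Let $e$ be a rank one projection on $K$, and abbreviate $1\otimes e$ and $1\otimes q$ to $e$ and $q$. Given $\eps$, Lemma \ref{tight} provides a finite rank $q$ with $\|(1-q)ps_{n}e\|\le\eps$ for all $n$. The finitely many matrix entries of $q(1-p)s_{n}e$ stay in a compact subset of $B(H)$ and tend to $0$ weakly, hence in norm. So for large $n$, $ps_{n}e$ is within $2\eps$ of $qs_{n}e$, whose entries are in $\cB$. Since $epe=(ps_{n}e)^{*}(ps_{n}e)$, it follows that $epe\in\cB\otimes e$. By polarization and (S1), all slices of $p$ in $B(H)$ belong to $\cB$. The other side is symmetric.
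\end{proof}

\section{Simple $SAW^{*}$-algebras are prime}

We now consider an algebra with two decompositions $\cM=\cA\otimes\cD=\cB\otimes\cC$, and regard the four factors as subalgebras of $\cM$. Irreducible representations of $\cB$ on $H$ and of $\cC$ on $K$ give an irreducible representation of $\cM$ on $H\otimes K$. In it $\cA''$ is a factor, because its centre commutes with $\cA$ and $\cD$. We call the pair of representations \emph{good for $\cA$} if both are faithful and irreducible and the factor $\cA''$ is infinite.

\begin{lemma}\label{good}
\begin{enumerate}
\item If $\cA$ has no faithful tracial state, every pair of faithful irreducible representations is good for $\cA$.
\item Let $\cM=\cA_{1}\otimes\dots\otimes\cA_{n}\otimes\cD=\cB\otimes\cC$ be simple, where the $\cA_{i}$ are infinite-dimensional $SAW^{*}$-algebras. Then some pair is good for all the $\cA_{i}$.
\end{enumerate}
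\end{lemma}
\begin{proof}
Part (1) is clear. In (2) all representations are faithful, and by (1) we need only attend to those $\cA=\cA_{i}$ which have a tracial state.

Such an $\cA$ is an AW*-factor of type II$_{1}$. Indeed, the trace is faithful, so orthogonal families of nonzero positive elements are countable. Given $x\ge0$, take a maximal orthogonal family $(y_{k})$ of nonzero positive contractions orthogonal to $x$, let $y=\sum2^{-k}y_{k}$, and choose a positive contraction $e$ with $ex=x$ and $ey=0$. By maximality $e-e^{2}=0$, and $ez^{*}ze=0$ whenever $zx=0$. So the left annihilator of $x$ is $\cA(1-e)$. Thus $\cA$ is a Rickart C*-algebra without uncountable orthogonal families, hence an AW*-algebra \cite{Ber}, and it is finite, simple and infinite-dimensional. In particular every projection in $\cA$ is a sum of two equivalent projections.

\emph{Claim.} Let $(x_{k})$ be a decreasing sequence of projections in $\cM$ which commute with $\cA$, and suppose $\inf_{k}\omega(x_{k})>0$ for some product state $\omega=\phi\otimes\psi$ of $\cB\otimes\cC$. Then there are a decreasing sequence of projections $q_{k}\in\cA$, with $\tau(q_{k})\le2^{-k}$ for all tracial states $\tau$, and a product state $\omega'$ with $\inf_{k}\omega'(q_{k}x_{k})>0$.

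To prove this, work in the product of the GNS representations of $\phi$ and $\psi$, where $x=\bigwedge x_{k}\ne0$. Lemma \ref{hump} gives a nonzero projection $q\in\cA$ with $\rho(\Ball q\cA q)<1/4$. Since $\cA$ is simple and commutes with $x$, there is a unit vector $\zeta$ in the range of $qx$. Approximating $\zeta$ by a vector of finite rank, we find $r$ such that $u\zeta$ is within $1/2$ of a vector of rank at most $r$, for every unitary $u$ of $q\cA q$. By \eqref{schmidt}, $\|u\zeta\|_{\infty}\ge c$, where $c=1/(2\sqrt r)$.

Halve $q$ repeatedly to obtain a binary tree of projections. Let $e_{i}$ run through level $k$ and put $\zeta_{i}=e_{i}\zeta$. Averaging over signs $\sigma_{i}$, expanding the fourth power and using H\"older's inequality gives
\[
c^{4}\le\operatorname*{Ave}_{\sigma}\Bigl\|\sum_{i}\sigma_{i}\zeta_{i}\Bigr\|_{4}^{4}\le3\Bigl(\sum_{i}\|\zeta_{i}\|_{4}^{2}\Bigr)^{2}\le3\Bigl(\sum_{i}\|\zeta_{i}\|_{\infty}\|\zeta_{i}\|_{2}\Bigr)^{2}.
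\]
As $\sum\|\zeta_{i}\|_{2}^{2}=1$, some nonzero $\zeta_{i}$ has $\|\zeta_{i}\|_{\infty}^{2}\ge(c^{4}/3)\|\zeta_{i}\|_{2}^{2}$. This vector is in the range of $e_{i}x_{k}$, so some product state is at least $c^{4}/3$ on $e_{i}x_{k}$. The nodes with this last property form an infinite subtree. K\"onig's lemma gives a branch $(q_{k})$ through it, and weak* compactness of the set of product states gives $\omega'$. This proves the claim.

Starting from $x_{k}=1$, apply the claim successively to each $\cA_{i}$ which has a tracial state, replacing $x_{k}$ by $q_{k}x_{k}$ each time. For the final sequence, the function $(\phi,\psi)\mapsto\lim_{k}(\phi\otimes\psi)(x_{k})$ is affine and upper semicontinuous in each variable, and is not identically zero. By Bauer's maximum principle it is positive at a pair of pure states. In the corresponding representation each of the sequences $(q_{k})$ has nonzero infimum. So none of the factors $\cA_{i}''$ has a faithful normal tracial state.
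\end{proof}

\begin{lemma}\label{locate}
Let $\cM=\cA\otimes\cD$, where $\cA$ is a large $SAW^{*}$-algebra.
\begin{enumerate}
\item If $\cM=\cB\otimes\cC$ has a pair which is good for $\cA$, then $\rho(\Ball\cA'')=0$ in this pair, and $\Ball\cA$ is $\cB$-compact or $\cC$-compact.
\item Let $\cM=\cB_{1}\otimes\dots\otimes\cB_{m}$ and $\cC_{j}=\bigotimes_{l\ne j}\cB_{l}$. If each decomposition $\cM=\cB_{j}\otimes\cC_{j}$ has a pair which is good for $\cA$, then $\Ball\cA$ is $\cC_{j}$-compact for some $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Apply Lemma \ref{rank} and Theorem \ref{split} to the inclusion of $\cA$. The projection $p$ commutes with $\cA$ and $\cD$, so it is $0$ or $1$.

(2) Otherwise $\Ball\cA$ is $\cB_{j}$-compact for every $j$. Represent each $\cB_{j}$ on a space $H_{j}$. By (R3) and Lemma \ref{tight}(1), every orbit $(\Ball\cA)\zeta$ in $H_{1}\otimes\dots\otimes H_{m}$ is tight in every $H_{j}$. This contradicts Lemma \ref{tight}(2).
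\end{proof}

We must now turn compactness into a tensor decomposition. Weak limits will produce intertwiners outside the C*-algebras, and we bring them back by averaging in M. Hamana's injective envelope $I(\cB)$ \cite{Ham}. This is an injective C*-algebra containing $\cB$ unitally, such that a unital completely positive map on $I(\cB)$ is completely isometric as soon as it is so on $\cB$. The following lemma is a quantitative form of Hamana's theorem that $I(\cB)$ is simple when $\cB$ is. For related averaging properties of inclusions see \cite{Ror}.

\begin{lemma}\label{average}
Let $\cB$ be simple. There are a state $\beta$ of $I(\cB)$ and a net of maps of the form $\Phi(t)=\sum_{i}b_{i}^{*}tb_{i}$, where the sum is finite, $b_{i}\in\cB$ and $\sum b_{i}^{*}b_{i}=1$, which converges to $\beta(\cdot)1$ pointwise in norm on $I(\cB)$.
\end{lemma}
\begin{proof}
These maps are unital contractions and are closed under composition. So it suffices to move one self-adjoint $t\in I(\cB)$ to within $\eps$ of the scalars. Let $\lambda$ be the maximum of the spectrum of $t$, and $x=t-\lambda+\eps$.

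Suppose that the cone of all finite sums $\sum b_{i}^{*}xb_{i}$, $b_{i}\in\cB$, contains no positive invertible element. By the Hahn--Banach theorem there is a state $\omega$ of $I(\cB)$ with $\omega(b^{*}xb)\le0$ for all $b\in\cB$. Compress its GNS representation to the closure of $\cB\xi_{\omega}$. The resulting unital completely positive map $\Theta$ is a faithful representation on $\cB$, hence an order embedding of $I(\cB)$. But $\Theta(x)\le0$, whereas $x\not\le0$.

So some $\sum b_{i}^{*}xb_{i}$ is positive and invertible. Since $x\le\eps$, the element $b=\sum b_{i}^{*}b_{i}$ is invertible too. The map $\Phi$ with coefficients $b_{i}b^{-1/2}$ has $\Phi(x)\ge0$, so $\lambda-\eps\le\Phi(t)\le\lambda$.
\end{proof}

Let $\cA$ be simple. In all the Banach $\cA$-bimodules $Z$ below, $\cA$ acts through *-homomorphisms, so that $z\mapsto\sum a_{i}^{*}\cdot z\cdot a_{i}$ is a contraction when $\sum a_{i}^{*}a_{i}=1$. Let $Z^{\cA}$ be the set of $z$ with $a\cdot z=z\cdot a$ for all $a$, and call $Z$ \emph{centred} if $Z^{\cA}\cdot\cA$ spans a dense subspace. Lemma \ref{average}, applied to $\cA$, gives a net of such contractions which converges pointwise on every centred $Z$ to a projection
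\[
\mathbb E:Z\to Z^{\cA}.
\]
For example, the commutant of $\cA$ in $\cA\otimes\cP$ is $\cP$, for every C*-algebra $\cP$.

Suppose that $Z$ is a Hilbert $\cA\otimes\cD$-module with a unital adjointable left action of $\cA$, and that it is centred. Inner products of elements of $Z^{\cA}$ commute with $\cA$, so $Z^{\cA}$ is a Hilbert $\cD$-module. The map $a\otimes z\mapsto z\cdot a$ preserves inner products and has dense range. Hence, compatibly with the left actions of $\cA$,
\begin{equation}\label{centred}
Z\cong\cA\otimes Z^{\cA},\qquad\cK(Z)\cong\cA\otimes\cK(Z^{\cA}),
\end{equation}
where $\cK(\cdot)$ denotes the compact operators.

In the next proposition $\cK=\cK(K)$, and $\cM=\cB\otimes\cC$ acts by multipliers on $\cB\otimes\cK$. It therefore acts on the left on the Hilbert $\cB$-module $X=\cB\otimes K$, whose algebra of compact operators is $\cB\otimes\cK$.

\begin{proposition}\label{intertwine}
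Let $\cM=\cA\otimes\cD=\cB\otimes\cC$, where $\cA=\cA_{1}\otimes\dots\otimes\cA_{l}$ and the $\cA_{i}$ are large $SAW^{*}$-algebras. Suppose that each $\Ball\cA_{i}$ is $\cC$-compact, and fix representations on $H$ and $K$ which are good for each $\cA_{i}$. Put $\cP=\cA'\cap(\cB\otimes\cK)$.
\begin{enumerate}
\item $\cB\otimes\cK$ is the closed span of $\cA\cP$.
\item Suppose $\cM$ is simple. Then the Hilbert $\cM$-module $X\otimes\cC$, with the left action of $\cA$ coming from $X$, is a centred $\cA$-bimodule. Moreover $\cB\otimes\cK=\cA\otimes\cP$ and $\cP\otimes\cC\sim\cD$.
\end{enumerate}
\end{proposition}
\begin{proof}
If finitely many orthogonal projections in an infinite factor sum to $1$, one of them is equivalent to $1$. Applying this to spectral projections, we find for each self-adjoint $a\in\cA_{i}''$ an isometry $s\in\cA_{i}''$ with $s^{*}as$ as close as we wish to a scalar. Iterating, we obtain isometries $s_{i,\lambda}\in\cA_{i}''$, an ultrafilter $\cU$ on their common index set, and states $\alpha_{i}$ such that $\lim_{\cU}s_{i,\lambda}^{*}as_{i,\lambda}=\alpha_{i}(a)1$ in norm for all $a\in\cA_{i}$.

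The slices in $B(K)$ of $\Ball\cA_{i}''$ lie in the closure of those of $\Ball\cA_{i}$, which is a compact subset of $\cC$. By Lemmas \ref{locate} and \ref{limit}, the family $(s_{i,\lambda})_{\lambda}$ defines an isometry $t_{i}\in B(\tilde H)\otimes B(K)$ with slices in $\cC$. The elements of $B(\tilde H)\otimes B(K)$ with slices in $\cC$ are exactly those which multiply $\cK(\tilde H)\otimes\cC$ into itself, so they form an algebra. Let $S$ be the restriction of $t_{1}\cdots t_{l}$ to $H\otimes K$. Then
\begin{equation}\label{S}
S\in B(H,\tilde H)\otimes B(K)\ \text{is an isometry with slices in $\cC$,}\quad\text{and}\quad S^{*}\cM S\subseteq\cD.
\end{equation}
Here $\cB$ acts on $\tilde H$ by ultrapowers, and in fact $S^{*}xS=(\alpha_{1}\otimes\dots\otimes\alpha_{l}\otimes\id_{\cD})(x)$ for $x\in\cM$. Define $T(k)=S^{*}(1\otimes k)S$ for $k\in B(K)$. This map is normal and $T(\cC)\subseteq\cD$. As $\cC$ is irreducible, $T(B(K))$ commutes with $\cA$.

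(1) If $q$ has finite rank, then $S(1\otimes q)\in B(H,\tilde H)\otimes\cK$. So whenever a bounded net $k_{j}$ converges strongly to $k$, we have $T(k_{j})(1\otimes q)\to T(k)(1\otimes q)$ in norm. Taking $k_{j}\in\cC$ shows that $T(k)(1\otimes q)\in\cB\otimes\cK$. For $k\in\cK$ we also have $T(k)\in B(H)\otimes\cK$, and so $T(k)\in\cP$. Taking for $k_{j}$ the finite rank projections shows that $\cP$ contains an approximate unit of $\cB\otimes\cK$.

Since $\cD\cP\subseteq\cP$, the closed span of $\cA\cP$ is invariant under left multiplication by $\cM=\cB\otimes\cC$. By Kaplansky's theorem it is invariant under left multiplication by $\cB\otimes\cK$. It contains an approximate unit, so it is all of $\cB\otimes\cK$.

(2) We use three tensor legs, indicated by subscripts. Consider
\[
V=\cB\otimes\cK\otimes\cC\ \subseteq\ W=I(\cB)\otimes\cK\otimes B(K)
\]
as $\cA$-bimodules, with $a\cdot w\cdot a'=a_{12}\,w\,a'_{13}$. Let $V_{c}$ and $W_{c}$ be the closed spans of $V^{\cA}\cdot\cA$ and $W^{\cA}\cdot\cA$. Both $V^{\cA}$ and $W^{\cA}$ are invariant under left multiplication by $\cD_{12}$ and $\cC_{3}$, and under right multiplication by $\cD_{13}$ and $\cC_{2}$. Hence $V_{c}$ and $W_{c}$ are invariant on both sides under $\cB\otimes\cC\otimes\cC$. By Kaplansky's theorem in the second leg, $V_{c}$ and $V\cap W_{c}$ are ideals of the simple algebra $V$. We show in three steps that $V_{c}=V$. Fix a rank one projection $e\in\cK$.

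\emph{Step 1: an intertwiner.} Let $\Sigma$ be the flip of legs $2$ and $3$. For $z\in\cC\odot\cC$ put
\[
y_{z}=S_{12}^{*}\,z_{23}\,S_{13}\,e_{2}=(S_{12}^{*}\,z_{23}\Sigma\,S_{12})\,\Sigma\,e_{2}.
\]
The first expression shows that $y_{z}\in B(H)\otimes\cK\otimes B(K)$. In the second, the matrix entries of the bracket with respect to leg $3$ lie in $T(B(K))$, so the bracket commutes with $\cA_{12}$. Therefore $a_{12}y_{z}=y_{z}a_{13}$ for all $a\in\cA$.

For every state $\phi$ of $B(H)$ we have $(\phi\otimes\id\otimes\id)(y_{z})\in\cK\otimes\cC$. Indeed, if $z=c\otimes c'$, approximate $S^{*}(1\otimes ce)$ by a sum of terms $t\otimes k$ with $t\in B(\tilde H,H)$ and $k\in\cK$. Each term contributes $k\otimes c'(\phi(t\,\cdot\,)\otimes\id)(S)$, which lies in $\cK\otimes\cC$ by \eqref{S}.

Now let $z$ tend to $\Sigma$ boundedly and strongly. Since $S_{13}e_{2}e_{3}\in B(H,\tilde H)\otimes\cK\otimes\cK$, we have norm convergence
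\[
y_{z}e_{3}\longrightarrow S_{12}^{*}\Sigma S_{13}e_{2}e_{3}=\Sigma e_{2}e_{3}=e_{2}e_{3}.
\]
Fix $y=y_{z}$ with $\|ye_{3}-e_{2}e_{3}\|<1$. Then $(\phi\otimes\id\otimes\id)(y)$ is a nonzero element of $\cK\otimes\cC$ for \emph{every} state $\phi$.

\emph{Step 2: $V\subseteq W_{c}$.} Extend the identity of $\cB$ to a unital completely positive map $\Psi:B(H)\to I(\cB)$. It is a $\cB$-bimodule map, so $w=(\Psi\otimes\id\otimes\id)(y)$ belongs to $W^{\cA}$. The maps of Lemma \ref{average}, applied in the first leg, preserve $W_{c}$. Hence $W_{c}$ contains $1\otimes((\beta\circ\Psi)\otimes\id\otimes\id)(y)$, which is a nonzero element of $V$. So the ideal $V\cap W_{c}$ is $V$.

\emph{Step 3: $V^{\cA}\ne0$.} The projection $\mathbb E$ is defined on $W_{c}$, and it maps the closed sub-bimodule $V$ into $V^{\cA}$. By Step 2 there are finitely many $x_{k}\in\cA$ and $w_{k}\in W^{\cA}$ with $\|e_{2}-\sum_{k}x_{k}\cdot w_{k}\|<1$. Multiplying on the left by $e_{2}$ gives
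\[
\Bigl\|e_{2}-\sum_{k}u_{k}^{*}w_{k}\Bigr\|<1,\qquad\text{where }u_{k}=x_{k}^{*}\cdot e_{2}\in V.
\]
If $a_{i}\in\cA$ and $\sum a_{i}^{*}a_{i}=1$, the contraction $v\mapsto\sum_{i}(a_{i}^{*})_{13}\,v\,(a_{i})_{13}$ fixes $e_{2}$ and sends $u_{k}^{*}w_{k}$ to $(\sum_{i}a_{i}^{*}\cdot u_{k}\cdot a_{i})^{*}w_{k}$. Passing to the limit gives $\|e_{2}-\sum_{k}\mathbb E(u_{k})^{*}w_{k}\|<1$. So some $\mathbb E(u_{k})\in V^{\cA}$ is nonzero.

It follows that $V_{c}=V$. Right multiplication by $e_{2}$ is a bimodule map, so $Z=X\otimes\cC\cong Ve_{2}$ is centred. By \eqref{centred},
\[
\cB\otimes\cK\otimes\cC=\cK(Z)=\cA\otimes\cK(Z^{\cA}),
\]
where $\cA$ acts as $\cA_{12}$. The commutant of $\cA$ here is $\cK(Z^{\cA})$, and it contains $\cP\otimes1$. So $\cA$ and $\cP$ generate their minimal tensor product, and $\cB\otimes\cK=\cA\otimes\cP$ by (1). Taking commutants again gives $\cK(Z^{\cA})=\cP\otimes\cC$. Since $\cD$ is simple, the Hilbert $\cD$-module $Z^{\cA}$ is full, and $\cP\otimes\cC\sim\cD$.
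\end{proof}

\begin{theorem}\label{euclid}
Let $\cA$ be a simple infinite-dimensional $SAW^{*}$-algebra, and suppose $\cA\otimes\cD\cong\cB\otimes\cC$ with $\cB,\cC,\cD$ simple. After interchanging $\cB$ and $\cC$ if necessary, there is a simple, possibly non-unital, C*-algebra $\cP$ such that
\[
\cB\sim\cA\otimes\cP\qquad\text{and}\qquad\cD\sim\cP\otimes\cC.
\]
\end{theorem}
\begin{proof}
By Lemma \ref{good} there is a good pair, and by Lemma \ref{locate} we may assume that $\Ball\cA$ is $\cC$-compact. Apply Proposition \ref{intertwine}(2).
\end{proof}

\section{Factorizations into $SAW^{*}$-algebras are unique}

For $I\subseteq\{1,\dots,n\}$ write $\cA_{I}=\bigotimes_{i\in I}\cA_{i}$, with $\cA_{\emptyset}=\mathbb C$.

\begin{theorem}\label{unique}
Let $\cA_{1},\dots,\cA_{n}$ be simple infinite-dimensional $SAW^{*}$-algebras, let $\cB_{1},\dots,\cB_{m}$ be arbitrary unital C*-algebras, and let
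\[
f:\cA_{1}\otimes\dots\otimes\cA_{n}\to\cB_{1}\otimes\dots\otimes\cB_{m}
\]
be an isomorphism. Then there are a partition of $\{1,\dots,n\}$ into possibly empty sets $I_{1},\dots,I_{m}$, an integer $k$, projections $e_{j}\in M_{k}(\cB_{j})$, isomorphisms $\theta_{j}:\cA_{I_{j}}\to e_{j}M_{k}(\cB_{j})e_{j}$, and a column $w$ of length $k^{m}$ over $\cB_{1}\otimes\dots\otimes\cB_{m}$, such that
\[
w^{*}w=1,\qquad ww^{*}=e_{1}\otimes\dots\otimes e_{m},\qquad wf(x)w^{*}=(\theta_{1}\otimes\dots\otimes\theta_{m})(x)
\]
for all $x$. In particular $\cB_{j}$ is stably isomorphic to $\cA_{I_{j}}$. If the $\cB_{j}$ are infinite-dimensional $SAW^{*}$-algebras too, then $m=n$ and each $I_{j}$ is a singleton.
\end{theorem}
\begin{proof}
Use $f$ to identify both sides with one simple algebra $\cM$, and let $\cC_{j}=\bigotimes_{l\ne j}\cB_{l}$. By Lemma \ref{good}, for each $j$ we can represent $\cB_{j}$ on $H_{j}$ and $\cC_{j}$ on $K_{j}$ so that the pair is good for all $\cA_{i}$. By Lemma \ref{locate}(2) there is a partition such that $\Ball\cA_{i}$ is $\cC_{j}$-compact for $i\in I_{j}$. Let $X_{j}=\cB_{j}\otimes K_{j}$. Proposition \ref{intertwine} gives $\cK(X_{j})=\cA_{I_{j}}\otimes\cP_{j}$ with $\cP_{j}$ simple, and shows that $X_{j}\otimes\cC_{j}$ is a centred $\cA_{I_{j}}$-bimodule. Both statements are trivial when $I_{j}$ is empty.

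Consider the Hilbert $\cM$-module $Z=X_{1}\otimes\dots\otimes X_{m}$. The left actions of $\cA_{I_{j}}$ on $X_{j}$ combine to a left action of $\cM=\bigotimes_{j}\cA_{I_{j}}$, and
\[
\cK(Z)=\cM\otimes\cP_{1}\otimes\dots\otimes\cP_{m}.
\]
As an $\cA_{I_{j}}$-bimodule, $Z$ is a direct sum of copies of $X_{j}\otimes\cC_{j}$, so it is centred. The projection $\mathbb E_{j}:Z\to Z^{\cA_{I_{j}}}$ is a bimodule map over $\cA_{I_{l}}$ for each $l\ne j$.

Suppose $Z$ is centred over $\cA_{J}$, where $J=I_{1}\cup\dots\cup I_{j-1}$. Then $Z^{\cA_{I_{j}}}=\mathbb E_{j}(Z)$ is the closed span of $\mathbb E_{j}(Z^{\cA_{J}})\cdot\cA_{J}$, and the elements of $\mathbb E_{j}(Z^{\cA_{J}})$ commute with $\cA_{J\cup I_{j}}$. So $Z$ is centred over $\cA_{J\cup I_{j}}$. By induction it is centred over $\cM$.

Apply \eqref{centred} with $\cM$ and $\mathbb C$ in place of $\cA$ and $\cD$. We find that $Z^{\cM}$ is a Hilbert space and, taking commutants of $\cM$, that
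\[
\cP_{1}\otimes\dots\otimes\cP_{m}=\cK(Z^{\cM}).
\]
A tensor product of irreducible representations of the $\cP_{j}$ is irreducible, so it consists of compact operators. Hence each $\cP_{j}$ is the algebra of compact operators on a Hilbert space.

Choose minimal projections $e_{j}\in\cP_{j}$. Then $\theta_{j}(a)=ae_{j}$ is an isomorphism of $\cA_{I_{j}}$ onto $e_{j}\cK(X_{j})e_{j}$, and $e_{1}\otimes\dots\otimes e_{m}=ww^{*}$ for a unit vector $w\in Z^{\cM}$. Since $w$ commutes with $\cM$, we have $wxw^{*}=(\theta_{1}\otimes\dots\otimes\theta_{m})(x)$. To obtain the stated form, replace each $e_{j}\in\cB_{j}\otimes\cK(K_{j})$ by an equivalent projection in some $M_{k}(\cB_{j})$, and modify $\theta_{j}$ and $w$ by the partial isometries which implement the equivalences.

As $\cB_{j}$ is simple, $e_{j}$ is full and $\cB_{j}\sim\cA_{I_{j}}$. If all $\cB_{j}$ are infinite-dimensional, no $I_{j}$ is empty and $m\le n$. If they are also $SAW^{*}$-algebras, then $n\le m$ by symmetry.
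\end{proof}

The conclusions about stable isomorphism in Theorems \ref{euclid} and \ref{unique} hold for arbitrary C*-norms. An algebraic tensor product of simple unital C*-algebras is simple, so the minimal tensor product is the only simple quotient of any of its C*-completions. An isomorphism of completions therefore descends to the minimal ones.

Ultrapowers are usually not simple. For them we use only the first half of Proposition \ref{intertwine}.

\begin{lemma}\label{match}
Let $\cM=\cA\otimes\cD=\cB\otimes\cC$, where $\cA$ and $\cB$ are large $SAW^{*}$-algebras. Suppose that $\cB\otimes\cC$ has a pair good for $\cA$, that $\cA\otimes\cD$ has a pair good for $\cB$, and that $\Ball\cA$ is $\cC$-compact. Then $\Ball\cB$ is $\cD$-compact, the algebra $\cP$ of Proposition \ref{intertwine} is the algebra of compact operators on a Hilbert space, and $\cA\sim\cB$.
\end{lemma}
\begin{proof}
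Since $\cP$ commutes with the factor $\cA''$, the product map on $\cA\odot\cP$ is injective. By Proposition \ref{intertwine}(1), $\cB\otimes\cK$ is a C*-completion of $\cA\odot\cP$. So a representation of $\cA$ on $L$ and an irreducible representation of $\cP$ on $L'$ give a nondegenerate representation of $\cB\otimes\cK$ on $L\otimes L'$. Extend it to multipliers. As $\cD\cP\subseteq\cP$, the algebra $\cD$ acts on $L'$ only.

Let $p\in\cP$ be a positive contraction, and let $\zeta=\xi\otimes\eta\ne0$ with $p\eta\ne0$. The elements of $p(\Ball(\cB\otimes\cK))p$ are uniformly approximated by matrices over $\Ball\cB$ supported on a fixed finite-dimensional subspace of $K$. Hence
\[
\Gamma=p(\Ball(\cB\otimes\cK))p\,\zeta
\]
is contained, up to any $\eps$, in a finite sum of sets $(\Ball\cB)\zeta'$. By Lemma \ref{locate}(1), $\Ball\cB$ is $\cA$-compact or $\cD$-compact. By (R3) and Lemma \ref{tight}(1), $\Gamma$ is accordingly tight in $L$ or in $L'$.

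The set $\Gamma$ contains $(\Ball\cA)\xi\otimes p^{2}\eta$, so Lemma \ref{tight}(2) excludes the first case. Thus $\Ball\cB$ is $\cD$-compact and $p(\Ball\cP)p\eta$ is relatively compact. By irreducibility $(\Ball\cP)p\eta$ is dense in a ball of $L'$, so $p$ acts as a compact operator.

This shows that $\cP$ is liminal. It is also prime, because orthogonal ideals of $\cP$ generate orthogonal ideals of the primitive algebra $\cB\otimes\cK$. A nonzero liminal algebra has a nonzero ideal with Hausdorff spectrum \cite[4.4.5]{Dix}. By primeness this ideal is essential and its spectrum is a point. So $\cP$ has a faithful irreducible representation, whose image is the algebra of compact operators. Therefore $\cB\otimes\cK=\cA\otimes\cP\sim\cA$.
\end{proof}

\begin{theorem}\label{ultra}
Let $\cA_{1},\dots,\cA_{n},\cB_{1},\dots,\cB_{m}$ be primitive large $SAW^{*}$-algebras without faithful tracial states. For example, they may be ultrapowers of simple unital infinite-dimensional C*-algebras along free ultrafilters on $\mathbb N$. If $\cA_{1}\otimes\dots\otimes\cA_{n}\cong\cB_{1}\otimes\dots\otimes\cB_{m}$, then $m=n$ and, after a permutation, $\cA_{i}$ is stably isomorphic to $\cB_{i}$ for every $i$.
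\end{theorem}
\begin{proof}
Let $\cD_{i}=\bigotimes_{l\ne i}\cA_{l}$ and $\cC_{j}=\bigotimes_{l\ne j}\cB_{l}$. These algebras are primitive, so Lemma \ref{good}(1) supplies all the good pairs we need. By Lemma \ref{locate}(2), for each $i$ there is $j(i)$ such that $\Ball\cA_{i}$ is $\cC_{j(i)}$-compact. By Lemma \ref{match}, $\cA_{i}\sim\cB_{j(i)}$ and $\Ball\cB_{j(i)}$ is $\cD_{i}$-compact.

Represent each $\cA_{l}$ on a space $H_{l}$. The orbits of $\Ball\cB_{j(i)}$ in $H_{1}\otimes\dots\otimes H_{n}$ are tight in $\bigotimes_{l\ne i}H_{l}$, hence in each $H_{l}$ with $l\ne i$. If $j(i)=j(i')$ with $i\ne i'$, they would be tight in every $H_{l}$, contrary to Lemma \ref{tight}(2). So $i\mapsto j(i)$ is injective. By symmetry $m=n$, and it is a bijection.

It remains to check the example. An ultrapower of a simple unital infinite-dimensional algebra is an $SAW^{*}$-algebra \cite{FH}. It is large because it contains the original algebra unitally. It acts faithfully on the ultrapower of the space of an irreducible representation, and irreducibly by Kadison's transitivity theorem. Finally, let $(h_{k})$ be an orthogonal sequence of positive elements of norm $1$ in the original algebra. As $g$ runs through an uncountable family of eventually different functions $\mathbb N\to\mathbb N$, the sequences $(h_{g(k)})_{k}$ define uncountably many orthogonal nonzero elements. So there is no faithful tracial state.
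\end{proof}

\begin{corollary}\label{cancel}
Let $\cA$ be a simple infinite-dimensional $SAW^{*}$-algebra, and let $\cC$ and $\cD$ be simple. If $\cA\otimes\cD\cong\cA\otimes\cC$, then $\cC$ and $\cD$ are stably isomorphic.
\end{corollary}
\begin{proof}
Write $\cA\otimes\cD=\cB\otimes\cC$ with $\cB\cong\cA$. Good pairs exist by Lemma \ref{good}(2). If $\Ball\cA$ is $\cC$-compact, Proposition \ref{intertwine} and Lemma \ref{match} give $\cD\sim\cP\otimes\cC\sim\cC$. Otherwise it is $\cB$-compact, and Proposition \ref{intertwine} with $\cB$ and $\cC$ interchanged gives $\cC\sim\cA\otimes\cP\cong\cP\otimes\cB\sim\cD$.
\end{proof}

\begin{corollary}\label{calkin}
Every automorphism of $\cQ^{\otimes n}$ is a composition of a permutation of the factors, a tensor product of automorphisms of $\cQ$, and an inner automorphism. Moreover
\[
\Out(\cQ^{\otimes n})\cong\Out(\cQ)^{n}\rtimes S_{n}.
\]
The same holds with $\cQ$ replaced by a $\sigma$-finite type {\rm III} factor or an ultrapower of $\mathcal O_{2}$.
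\end{corollary}
\begin{proof}
Each of these is a simple $SAW^{*}$-algebra $\cA$ for which every nonzero projection in $M_{k}(\cA)$ is equivalent to $1_{\cA}$. In Theorem \ref{unique} we may therefore take $k=1$ and $e_{j}=1$, and then $w$ is a unitary. So the natural homomorphism $\Out(\cA)^{n}\rtimes S_{n}\to\Out(\cA^{\otimes n})$ is onto.

Suppose that a permutation followed by $\theta_{1}\otimes\dots\otimes\theta_{n}$ is implemented by a unitary $u$. For $j\ne i$, the unit ball of the $i$-th factor is compact in the $j$-th coordinate, and by (S2) so is its conjugate by $u$. The unit ball of the $j$-th factor is not, so the permutation is trivial. Now any nonzero slice $v$ of $u$ in the $i$-th factor satisfies $va=\theta_{i}(a)v$ for all $a\in\cA$. Thus $v^{*}v$ and $vv^{*}$ are scalars, and $\theta_{i}$ is inner.
\end{proof}

Farah \cite{Finn} proved that the Open Colouring Axiom makes all automorphisms of $\cQ$ inner, so under this axiom $\Out(\cQ^{\otimes n})\cong S_{n}$. N.C. Phillips and N. Weaver \cite{PW} constructed outer automorphisms of $\cQ$ from the Continuum Hypothesis. Hence it is independent of ZFC whether the flip represents the only nontrivial element of $\Out(\cQ\otimes\cQ)$.

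Three questions are left open. We have not shown that the projection of Theorem \ref{split} belongs to $\cB\otimes\cC$ itself. We have no version of that theorem for arbitrary homomorphisms from $SAW^{*}$-algebras with traces. Finally, Theorem \ref{ultra} identifies the factors but does not describe the isomorphism, and it would be interesting to know whether the full conclusion of Theorem \ref{unique} holds for those algebras.

\end{document}
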